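\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\wnot{w_\mathrm{o}}
\def\BB{\mathcal{B}}

\begin{document}

\title{Optimal total nonnegativity tests in semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Total positivity, generalized minor, semisimple Lie group, flag variety}

\begin{abstract}
Fomin and Zelevinsky proved that an element of a semisimple group is totally nonnegative if and only if all its generalized minors are nonnegative. We show that, for a simple group of rank~$r$, a fixed set of $O(r^3)$ of these exponentially many inequalities suffices, and that this order is optimal. For $GL_n$, with strict inequalities allowed, the smallest test has exactly $2\binom{n+1}{3}+2\binom{n-1}{3}+n$ minors. Hence the Gasca--Pe\~na criterion is optimal precisely for $n\le 4$, which answers a question of Fomin and Zelevinsky.
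\end{abstract}

\maketitle

\section{Introduction}

How many minors does one have to look at in order to know that an element of a semisimple group is totally nonnegative? Two known results form our starting point.

Let $G$ be a simply connected semisimple complex Lie group of rank~$r$, and let $G_{\ge0}$ be its totally nonnegative part in the sense of G.~Lusztig~\cite{lusztig}. S.~Fomin and A.~Zelevinsky \cite[Theorem~3.1]{FZosc} obtained the following extension of the Loewner--Whitney theorem.

\begin{theorem}
\label{th:FZ}
For $x\in G$, the following are equivalent:
\begin{itemize}
\item[(a)] $x$ is totally nonnegative;
\item[(b)] every generalized minor of $x$ is a nonnegative real number.
\end{itemize}
\end{theorem}

The number of inequalities in (b) is exponential in~$r$. For matrices, M.~Gasca and J.~M.~Pe\~na~\cite{GP}, building on work of C.~Cryer~\cite{cryer}, showed that many of them are redundant (see \cite[Theorem~29]{FZtests}).

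\begin{theorem}
\label{th:GP}
For $x\in GL_n$, condition {\rm(a)} is equivalent to:
\begin{itemize}
\item[(c)] the leading principal minors of $x$ are positive, and every minor whose row set or column set is an initial interval is nonnegative.
\end{itemize}
\end{theorem}

Condition (c) still uses $2^{n+1}-n-2$ minors. In~\cite{FZtests}, Fomin and Zelevinsky observed that all known criteria have exponential size, and left open whether (c) is optimal. Short criteria exist for membership in one prescribed cell \cite{FZ,LL,MR}, but the minors in them vary with the cell. We know of no earlier fixed family of minors of subexponential size that detects total nonnegativity.

In this paper, we replace (b) by $O(r^3)$ of its inequalities, and prove that this is best possible up to a constant factor for simple groups. For $GL_n$ and $SL_n$, we determine the exact minimum and attain it by an explicit part of~(c).

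The upper bounds are proved by following a chain of flags attached to~$x$, as in the work of B.~Marsh and K.~Rietsch~\cite{MR}. In their algorithm, the minor to be inspected at each step depends on the earlier outcomes. We replace it by a member of a short fixed list. A second short list rules out the flags from which the chain cannot be continued; here we extract signs from the determinantal identity of~\cite{FZ}, a device taken from~\cite{FZosc}. The lower bounds come from perturbing totally nonnegative matrices that are subject to a single rank condition.

\section{Terminology and notation}

Our notation is mostly that of~\cite{FZosc}. Thus $B=HN$ and $B_-=HN_-$ are opposite Borel subgroups, $W$ is the Weyl group, and $\wnot$ is its longest element. The set of positive roots is $\Phi_+$, the simple roots and fundamental weights are $\alpha_i$ and $\omega_i$, and $(a_{ij})$ is the Cartan matrix. We write $x_i(t)\in N$ and $y_i(t)\in N_-$ for the simple root subgroups, and put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$. The representative $\dot w$ of $w\in W$ is the product of the $\dot s_i$ along a reduced word. The monoid $G_{\ge0}$ is generated by the positive torus $H_{>0}$ and all $x_i(t)$, $y_i(t)$ with $t>0$.

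Let $\xi_k$ be a highest weight vector of the $k$th fundamental representation. The \emph{generalized minor} $\Delta_{u\omega_k,v\omega_k}(x)$ is the coefficient of $\dot u\xi_k$ in $x\dot v\xi_k$. Transposition satisfies $\Delta_{\gamma,\delta}(x^T)=\Delta_{\delta,\gamma}(x)$. If $us_i>u$ and $vs_i>v$ in the Bruhat order, then by \cite[Theorem~1.17]{FZ},
\begin{equation}
\label{eq:dodgson}
\Delta_{u\omega_i,v\omega_i}\Delta_{us_i\omega_i,vs_i\omega_i}
=\Delta_{u\omega_i,vs_i\omega_i}\Delta_{us_i\omega_i,v\omega_i}
+\prod_{k\ne i}\Delta_{u\omega_k,v\omega_k}^{-a_{ki}}\,.
\end{equation}
The Bruhat order on $W\omega_k$ is generated by the relations $\gamma<s_\alpha\gamma$, where $\alpha\in\Phi_+$ and $(\gamma,\alpha)>0$. It has the standard property
\begin{equation}
\label{eq:vanishing}
\Delta_{\gamma,\omega_k}(g)=0\quad\text{if $g\in B_-uB$ and $\gamma\not\ge u\omega_k$.}
\end{equation}

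For $K\subset[1,r]$, let $W_K$ be the corresponding parabolic subgroup, and let $w^K$ be the shortest element of $wW_K$. Let $\lambda_K$ be the linear form with $\lambda_K(\alpha_j)=0$ for $j\in K$ and $\lambda_K(\alpha_j)=1$ for $j\notin K$. It is $W_K$-invariant, and $\gamma\ge\delta$ implies $\lambda_K(\gamma)\le\lambda_K(\delta)$.

Let $\BB_{\ge0}$ be the closure of $G_{\ge0}B/B$ in $G/B$. It is stable under $G_{\ge0}$, and it is the disjoint union of the cells
\[
R^{>0}_{u,v}=\BB_{\ge0}\cap(B_-uB\cap BvB)/B\qquad(u\le v).
\]
We shall use three known facts.

\begin{itemize}
\item[(F1)] (Lusztig \cite[Sections~2, 4 and Theorem~8.7]{lusztig}.) Every element of $G_{\ge0}$ has the form $yhU$, where $h\in H_{>0}$, and $y$ (resp.~$U$) is a product of elements $y_i(t)$ (resp.~$x_i(t)$) with $t>0$. An element $U\in N$ is totally nonnegative if and only if $U\dot w_{\mathrm o}B\in\BB_{\ge0}$.

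\item[(F2)] (Marsh--Rietsch \cite[Proposition~5.2, Theorem~11.3]{MR}.) Let $u\le v$, and let $(i_1,\dots,i_m)$ be a reduced word for~$v$. There is a unique sequence $e=u_0,\dots,u_m=u$ with $u_{k-1}s_{i_k}>u_{k-1}$ and $u_k\in\{u_{k-1},u_{k-1}s_{i_k}\}$ for all~$k$. Put $g_k=y_{i_k}(t_k)$ with $t_k\ne0$ if $u_k=u_{k-1}$, and $g_k=\dot s_{i_k}$ otherwise. Then $g=g_1\cdots g_m$ lies in $N_-\dot u\cap BvB$, the flag $gB$ determines the~$t_k$, and $R^{>0}_{u,v}$ consists of the flags $gB$ with all $t_k>0$. In particular, $\dot vB\in\BB_{\ge0}$.

\item[(F3)] (See Bao--He \cite[Theorem~A(1)]{BH}, with $J=\emptyset$.) If $u\le z\le v$, then $R^{>0}_{u,v}\subset\dot zN_-B/B$. Thus, for $gB\in R^{>0}_{u,v}$ and fixed $k$, the numbers $\Delta_{z\omega_k,\omega_k}(g)$ with $u\le z\le v$ are nonzero. By Theorem~\ref{th:FZ} and continuity, their ratios are positive.
\end{itemize}

\section{Main results}

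A \emph{test} for $G$ is a list of conditions, each of the form $\Delta(x)\ge0$ or $\Delta(x)>0$ for a generalized minor~$\Delta$, whose set of solutions in $G$ is~$G_{\ge0}$. (An inequality includes the requirement that $\Delta(x)$ be real.) A test is \emph{weak} if it has no strict inequalities. Let $\tau(G)$ be the smallest size of a test. For $GL_n$ we use the same definitions, with ordinary minors.

A generalized minor depends on only one simple factor of $G$, so it is enough to consider simple groups. Our first result strengthens Theorem~\ref{th:FZ}.

\begin{theorem}
\label{th:upper}
There is an absolute constant $C$ such that every simple group $G$ of rank $r$ has a set $F$ of at most $Cr^3$ generalized minors with the following property. For $x\in G$, conditions {\rm(a)} and {\rm(b)} are equivalent to:
\begin{itemize}
\item[(d)] $\Delta(x)\ge0$ for all $\Delta\in F$.
\end{itemize}
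\end{theorem}

The exponent cannot be lowered, even with the help of strict inequalities.

\begin{theorem}
\label{th:lower}
If $G$ is of type $A_r$, $B_r$, $C_r$ or $D_r$, then $\tau(G)\ge\binom{r+1}{3}+\binom{r-1}{3}$. Consequently, $\tau(G)=\Theta(r^3)$ uniformly over all simple groups.
\end{theorem}

In type $A$ we can be exact. Call a set $J\subset[1,n]$ \emph{special} if it has one of the two forms
\begin{align*}
J&=[1,a-1]\cup[b,c], && 1\le a<b\le c\le n;\\
J&=[1,a-1]\cup\{a+1\}\cup[b,c], && 1\le a,\quad a+3\le b\le c\le n.
\end{align*}
There are $\binom{n+1}{3}$ sets of the first form and $\binom{n-1}{3}$ of the second. Those of the first form label the bigrassmannian Pl\"ucker coordinates (cf.~\cite{FZcells}).

\begin{theorem}
\label{th:GL test}
For $x\in GL_n$, condition {\rm(a)} is equivalent to:
\begin{itemize}
\item[(e)] the leading principal minors of $x$ are positive, and $\Delta_{[1,|J|],J}(x)\ge0$ and $\Delta_{J,[1,|J|]}(x)\ge0$ for every special set~$J$.
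\end{itemize}
\end{theorem}

\begin{theorem}
\label{th:GL exact}
No test for $GL_n$ is shorter than {\rm(e)}. More precisely,
\[
\tau(GL_n)=\tau(SL_n)+1=2\binom{n+1}{3}+2\binom{n-1}{3}+n\,.
\]
\end{theorem}

The test (e) is a part of (c), and it is a proper part exactly when $n\ge5$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 10\\ \hline
size of (c) & 4 & 11 & 26 & 57 & 120 & 247 & 502 & 2036\\ \hline
$\tau(GL_n)$ & 4 & 11 & 26 & 53 & 96 & 159 & 246 & 508\\ \hline
\end{tabular}
\end{center}
We do not determine the exact value of $\tau(G)$ outside type~$A$, nor the exact minimal size of a weak test.

\section{Proof of Theorem~\ref{th:GL test}}

In Sections~\ref{sec:rank}--\ref{sec:chain}, the group $G$ is arbitrary. These sections will also be used in the proof of Theorem~\ref{th:upper}.

\subsection{Induction on the rank}
\label{sec:rank}

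Put $L=[2,r]$, and let $G_L$ be the subgroup generated by the $x_k(t)$ and $y_k(t)$ with $k\in L$. Let $Q$ and $Q_-$ be the unipotent radicals of $BW_LB$ and $B_-W_LB_-$. We call $x\in G$ \emph{prepared} if
\begin{equation}
\label{eq:prepared}
x=q_-\,y\,h\,U,\qquad U=U_L\,q,
\end{equation}
where $q_-\in Q_-$, $q\in Q$, $h\in H_{>0}$, and $y$ (resp.~$U_L$) is a product of elements $y_k(t)$ (resp.~$x_k(t)$) with $k\in L$ and $t>0$. Thus $U$ is the upper unipotent factor in the Gaussian decomposition of~$x$.

The generalized minors of $G_L$ are the restrictions of the $\Delta_{u\omega_k,v\omega_k}$ with $k\in L$ and $u,v\in W_L$. So the conditions of a test for $G_L$ make sense for any $x\in G$.

\begin{lemma}
\label{lem:levi}
If $\Delta_{\omega_1,\omega_1}(x)>0$ and $x$ satisfies the conditions of a test for~$G_L$, then $x$ and $x^T$ are prepared.
\end{lemma}

\begin{proof}
The first hypothesis gives $x=q_-ax'q$ with $q_-\in Q_-$, $q\in Q$, $x'\in G_L$, and with $a\in H_{>0}$ centralizing~$G_L$. For $k\in L$ and $u,v\in W_L$, we have $\Delta_{u\omega_k,v\omega_k}(x)=a^{\omega_k}\Delta_{u\omega_k,v\omega_k}(x')$. Hence $x'$ is totally nonnegative in $G_L$, and (F1) applies to $x'$ and its transpose.
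\end{proof}

\subsection{Admissible triples}

Let $x$ be prepared, with the factorization~\eqref{eq:prepared}. We call a triple $(u,z,v)$ in $W$ \emph{admissible} if
\[
U\dot vB\in R^{>0}_{u,v},\qquad u\le z\le v,\qquad z\in W_Lu.
\]
The last requirement will make the signs of certain minors independent of the factor~$q_-$, about which we know nothing.

\begin{lemma}
\label{lem:triples}
Let $(u,z,v)$ be admissible.
\begin{itemize}
\item[(1)] $\Delta_{z\omega_k,v\omega_k}(x)>0$ for all~$k$.
\item[(2)] If $vs_i>v$, $us_i>u$, $z\omega_i\not\ge us_i\omega_i$, and $\Delta_{z\omega_i,vs_i\omega_i}(x)\ge0$, then $U\dot v\dot s_iB$ lies in $R^{>0}_{u,vs_i}$ or in $R^{>0}_{us_i,vs_i}$.
\item[(3)] If $vs_j>v$, $zs_j<z$, and $zs_j\omega_j\not\ge u\omega_j$, then $\Delta_{zs_j\omega_j,vs_j\omega_j}(x)<0$.
\item[(4)] Let $vs_j<v$, and write $w^-=\min(w,ws_j)$. Then $(u^-,z^-,v^-)$ is admissible. Moreover, $z\in W_Ku$ implies $z^-\in W_Ku^-$, for any~$K$.
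\end{itemize}
\end{lemma}

\begin{proof}
(1) We first check that $y_k(t)$, for $t>0$, sends any flag $f\in R^{>0}_{u,v}$ into a cell $R^{>0}_{u,v^*}$ with $v^*\ge v$. Certainly $y_k(t)f\in R^{>0}_{u,v^*}$ for some $v^*\in\{v,s_kv\}$. Suppose $v^*=s_kv<v$, and write $y_k(t)f=g^*B$ as in~(F2). Then $f=y_k(-t)g^*B$ is given by a product of the form (F2) for $(u,v)$ with a negative parameter, a contradiction.

It follows that $yhU\dot vB\in R^{>0}_{u,v^*}$ for some $v^*\ge v$. By (F3), $\Delta_{z\omega_k,v\omega_k}(yhU)$ is a positive multiple of
\[
\Delta_{u\omega_k,v\omega_k}(yhU)=h^{u\omega_k}\Delta_{u\omega_k,v\omega_k}(U).
\]
By (F3) again, $\Delta_{u\omega_k,v\omega_k}(U)$ is a positive multiple of $\Delta_{v\omega_k,v\omega_k}(U)=1$. Finally, the vector $yhU\dot v\xi_k$ lies in $B_-\dot u\xi_k$, so each of its weights $\nu$ satisfies $\lambda_L(\nu)\le\lambda_L(u\omega_k)=\lambda_L(z\omega_k)$. Therefore $q_-$ does not change its component of weight~$z\omega_k$.

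(2) Write $U\dot vB=gB$ as in (F2). Then $U\dot v=g\,a\,x_i(c)\,U'$, where $a\in H$, $c\in\mathbb C$, and $U'\in N\cap\dot s_iN\dot s_i^{-1}$. We have $a\in H_{>0}$, since $a^{\omega_k}=\Delta_{u\omega_k,v\omega_k}(U)>0$. Now
\[
x\dot v\dot s_i\xi_i=c\,x\dot v\xi_i+(q_-yhga\dot s_i)\,\xi_i\,,
\]
and the element in parentheses lies in $B_-us_iB$. By~\eqref{eq:vanishing},
\[
\Delta_{z\omega_i,vs_i\omega_i}(x)=c\,\Delta_{z\omega_i,v\omega_i}(x),
\]
so $c\ge0$ by~(1). The flag $U\dot v\dot s_iB=gx_i(ca^{\alpha_i})\dot s_iB$ equals $g\dot s_iB$ if $c=0$, and $gy_i(c^{-1}a^{-\alpha_i})B$ if $c>0$. In both cases (F2) gives the claim.

(3) Apply \eqref{eq:dodgson} to $zs_j$, $v$ and the index~$j$. The left-hand side vanishes at $x$ by~\eqref{eq:vanishing}, so
\[
0=\Delta_{zs_j\omega_j,vs_j\omega_j}(x)\,\Delta_{z\omega_j,v\omega_j}(x)+\prod_{k\ne j}\Delta_{z\omega_k,v\omega_k}(x)^{-a_{kj}}.
\]
Now use~(1).

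(4) Write $U\dot vB=g_1\cdots g_mB$ as in (F2), for a reduced word ending in~$j$. The flags $g_1\cdots g_{m-1}B$ and $U\dot v\dot s_j^{-1}B$ both lie in $Bv^-B/B$, and have the same image modulo the parabolic subgroup $B\cup Bs_jB$. So they coincide, and the first one lies in $R^{>0}_{u^-,v^-}$. The map $w\mapsto w^-$ preserves the Bruhat order, whence $u^-\le z^-\le v^-$.

Let $z\in W_Ku$, so that $\lambda_K(z\alpha_j)=\lambda_K(u\alpha_j)$. If this number is zero, then $u$, $us_j$, $z$, $zs_j$ all lie in $W_Ku$. Otherwise, the roots $u\alpha_j$ and $z\alpha_j$ have the same sign. In either case $z^-\in W_Ku^-$. This applies in particular to $K=L$.
\end{proof}

\subsection{A chain of flags}
\label{sec:chain}

Let $v_0$ be the longest element of $W_L$. Fix a reduced word $(i_1,\dots,i_m)$ for $v_0^{-1}\wnot$, and consider the chain of elements $v=v_0s_{i_1}\cdots s_{i_k}$, $0\le k\le m$. Each such $v$ is the longest element of~$W_Lv$. This has two consequences. First, $u\le v$ implies $z\le v$ for all $z\in W_Lu$. Second,
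\[
A(v):=\{\alpha\in\Phi_+: v\alpha\in\Phi_+\}=\{\alpha\in\Phi_+:\lambda_L(v\alpha)>0\}.
\]

We say that a prepared element $x$ \emph{reaches $v$ at $u$} if
\[
U\dot vB\in R^{>0}_{u,v}\qquad\text{and}\qquad uA(v)\subset\Phi_+\,.
\]
Every prepared $x$ reaches~$v_0$. Indeed, $U\dot v_0B=U_L\dot v_0B\in\BB_{\ge0}$, and any $u\le v_0$ lies in $W_L$ and so preserves~$A(v_0)$. If $x$ reaches $\wnot$, then $U$ is totally nonnegative by~(F1).

Consider one \emph{step} $v\to v'=vs_i$ of the chain. A set of minors \emph{secures} this step if every prepared $x$ that reaches $v$, and at which these minors are nonnegative, also reaches~$v'$. Put
\[
M=\{j\in[1,r]:\lambda_L(v'\alpha_j)=0\}.
\]
The two descriptions of $A(v)$ and $A(v')$ show that $i\notin M$, that $v'$ is the longest element of $v'W_M$, and that $A(v')$ is $W_M$-stable. In particular, $v'^{M}A(v')\subset\Phi_+$.

\begin{lemma}
\label{lem:step}
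Suppose that $x$ reaches $v$ at $u$. Let $z\in W_Lu$ satisfy $z\ge u$, $z\omega_i\not\ge us_i\omega_i$, and $\Delta_{z\omega_i,v'\omega_i}(x)\ge0$. Then either $x$ reaches $v'$, or the following holds:
\begin{itemize}
\item[$(*)$] $uA(v')\not\subset\Phi_+$; and for all $K\subset L$ and $\tilde z\in W_Ku$ with $\tilde z\ge u$, the triple $(u^M,\tilde z^M,v'^{M})$ is admissible and $\tilde z^M\in W_Ku^M$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $us_i>u$ because $\alpha_i\in A(v)$, so Lemma~\ref{lem:triples}(2) applies. If $U\dot v'B\in R^{>0}_{us_i,v'}$, then $x$ reaches $v'$ at $us_i$, since $s_iA(v')\subset A(v)$. Otherwise $U\dot v'B\in R^{>0}_{u,v'}$, and $x$ reaches $v'$ at $u$ unless $uA(v')\not\subset\Phi_+$. In that case, start with the admissible triple $(u,\tilde z,v')$ and apply Lemma~\ref{lem:triples}(4) along a reduced word for the longest element of~$W_M$. These operations take every $w$ to~$w^M$.
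\end{proof}

\subsection{The steps in type $A$}
\label{sec:typeA}

Let $G=SL_n$. We identify $w\omega_k$ with the set $w[1,k]=\{w(1),\dots,w(k)\}$. The Bruhat order then becomes componentwise comparison of increasingly ordered sets. We use the word $(1,\dots,n-1)$. For the step with index $i$, put $b=n-i+1$. In one-line notation,
\[
v=(n,\dots,b+1,1,b,\dots,2),\qquad v'^{M}=(b,\dots,n,1,2,\dots,b-1),
\]
and $M=[1,n-1]\setminus\{i,i+1\}$. We claim that the step is secured by the minors
\begin{align}
\label{eq:A1}
&\Delta_{[1,\mu-1]\cup[b+\mu-1,n],\;[b,n]}&&(2\le\mu\le i+1),\\
\label{eq:A2}
&\Delta_{[1,\mu]\cup[b+\mu-1,n],\;\{2\}\cup[b,n]}&&(2\le\mu\le i+1,\ b\ge3).
\end{align}

Suppose that $x$ reaches $v$ at $u$ and that these minors are nonnegative at~$x$. Put $\mu=\min_{d>i}u(d)$. The inclusion $uA(v)\subset\Phi_+$ says that $u(i)<\mu$. Also $[1,\mu-1]\subset u[1,i]$, so $2\le\mu\le i+1$. Let $z$ be obtained from $u$ by rearranging the values greater than $\mu$ in decreasing order. Then $z\in W_Lu$, $z\ge u$, and $z\omega_i$ is the row set of~\eqref{eq:A1}. This set contains $[1,\mu-1]$, whereas $us_i\omega_i$ misses~$u(i)$. Hence $z\omega_i\not\ge us_i\omega_i$, and Lemma~\ref{lem:step} applies.

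Suppose that $(*)$ holds. Then $u(i+1)\ne\mu$. Therefore $b\ge3$ and
\[
u^M(i+2)=z^M(i+2)=\mu<z^M(i+1).
\]
The set $z^Ms_{i+1}\omega_{i+1}=z\omega_i\cup\{\mu\}$ contains $[1,\mu]$, whereas $u^M\omega_{i+1}$ misses~$\mu$. By Lemma~\ref{lem:triples}(3) for $(u^M,z^M,v'^{M})$ and $j=i+1$, the minor \eqref{eq:A2} is negative at~$x$. This contradiction proves the claim.

\subsection{Proof of ${\rm(a)}\Leftrightarrow{\rm(e)}$}

The implication ${\rm(a)}\Rightarrow{\rm(e)}$ is contained in Theorem~\ref{th:GP}. Conversely, let $x$ satisfy~(e). It has a Gaussian decomposition with positive diagonal factor. The minors $\Delta_{[1,|J|],J}$ of $x$ and of its upper unipotent factor $U$ differ by positive scalars. Since (e) is invariant under transposition, it suffices to prove that $U\in N$ is totally nonnegative whenever $\Delta_{[1,|J|],J}(U)\ge0$ for all special~$J$.

We use induction on~$n$, the case $n=1$ being trivial. The special sets with $a\ge2$ show that the submatrix of $U$ in rows and columns $[2,n]$ is totally nonnegative. Thus $U$ is prepared. On $N$, the minors \eqref{eq:A1} and \eqref{eq:A2} are equal to $\Delta_{[1,\mu-1],[b,c]}$ and $\Delta_{[1,\mu],\{2\}\cup[b,c]}$, where $c=b+\mu-2$. These column sets are special (for $b=3$, the second one is an interval). Hence $U$ reaches $\wnot$, and is totally nonnegative. \qed

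\section{Proof of Theorem~\ref{th:upper}}

For the finitely many groups that are exceptional or have rank at most~$4$, we take all generalized minors. Let $G$ be classical of rank $r\ge5$, with the usual numbering of simple roots, so that $G_L$ belongs to the same series. We will construct two sets of $O(r^2)$ minors:
\begin{itemize}
\item a set $F_0$ whose nonnegativity at $x$ implies $\Delta_{\omega_1,\omega_1}(x)>0$;
\item a set $F_1$ that secures every step of the chain.
\end{itemize}
Adjoin $F_0$, $F_1$ and the transposes of the minors in $F_1$ to a weak test for~$G_L$. If $x$ satisfies all these inequalities, then $x$ and $x^T$ are prepared by Lemma~\ref{lem:levi}, and both reach~$\wnot$. So all three Gaussian factors of $x$ are totally nonnegative. We thus obtain a weak test for $G$, and the theorem follows by induction on~$r$.

In types $B$, $C$, $D$, we use the ordered alphabet $1<\dots<r<\bar r<\dots<\bar1$, and put $e_{\bar a}=-e_a$, where $e_1,\dots,e_r$ is the standard basis. The group $W$ acts by signed permutations: $we_a=e_{w(a)}$. For $b\notin\{a,\bar a\}$, the root $e_a-e_b$ is positive if and only if $a<b$. Also $\lambda_L(\gamma)=(\gamma,e_1)$. In type $A$, the alphabet is $[1,r+1]$.

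\subsection{The set $F_0$}

Write $x_{ab}=\Delta_{e_a,e_b}(x)$ for the matrix entries in the vector representation, and let $S$ be the set of letters other than $1$ and~$\bar1$. For $a\in S$ and $b<c$ with $c\ne\bar b$, identity \eqref{eq:dodgson} with $i=1$ reads
\[
\Delta_{e_1+e_a,\,e_b+e_c}(x)=x_{1b}x_{ac}-x_{1c}x_{ab}\,.
\]
Let $F_0$ consist of all $\Delta_{e_a,e_b}$, of the minors just displayed with $b=1$ or $c=\bar1$, and of their transposes.

Suppose that $F_0$ is nonnegative at $x$ and that $x_{11}=0$. Then $x_{1c}x_{a1}=0$ for all $a,c\in S$. Transposing if necessary, we may assume that $x_{1c}=0$ for all $c\in S$. In type~$A$, this contradicts invertibility. In the other types, $x_{1\bar1}$ must be the only nonzero entry of the first row. (In type~$B$, the entry in the column of weight zero vanishes because this row is isotropic.) The minors with $c=\bar1$ now force $x_{ab}=0$ for all $a,b\in S$. But an invertible matrix of size at most $2r+1$ has no square zero submatrix of size $2r-2$. So $F_0$ is as required.

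In type $A$, the set $F_1$ was found in Section~\ref{sec:typeA}. From now on, $G$ has type $B$, $C$ or~$D$.

\subsection{Minors attached to double cosets}

Fix a step $v\to v'=vs_i$.

\begin{lemma}
\label{lem:cosets}
To each $K\subset L$ and each double coset $D\in W_K\backslash W/W_M$, one can attach two minors $\Delta'_{K,D}$ and $\Delta''_{K,D}$ so that the following holds whenever $x$ reaches $v$ at some $u\in D$.
\begin{itemize}
\item[(1)] If $\lambda_K(u\alpha_i)>0$ and $\Delta'_{K,D}(x)\ge0$, then $x$ reaches $v'$ or $(*)$ holds.
\item[(2)] If $(*)$ holds and $\lambda_K(u\alpha)<0$ for some $\alpha\in A(v')$, then $\Delta''_{K,D}(x)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ be the longest element of $W_Ku$. If $\nu$ is a dominant weight with stabilizer $W_M$, then $z\nu$ is the unique $K$-antidominant weight in $W_Ku\nu$. Hence $z^M$ and $z\omega_i=z^M\omega_i$ depend only on $K$ and~$D$.

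Put $\Delta'_{K,D}=\Delta_{z\omega_i,v'\omega_i}$. If $\lambda_K(u\alpha_i)>0$, then $\lambda_K(z\omega_i)=\lambda_K(u\omega_i)>\lambda_K(us_i\omega_i)$. So $z\omega_i\not\ge us_i\omega_i$, and (1) follows from Lemma~\ref{lem:step}.

Under the hypotheses of (2), put $(u_1,z_1,v_1)=(u^M,z^M,v'^{M})$ and $\beta=u_1^{-1}u\alpha$. Then $\beta\in W_M\alpha\subset A(v')$, and we have:
\begin{equation}
\label{eq:state}
(u_1,z_1,v_1)\text{ is admissible},\quad z_1\in W_Ku_1,\quad \beta,\,v_1\beta\in\Phi_+,\quad\lambda_K(z_1\beta)<0.
\end{equation}
Let $j$ be the smallest index with $\lambda_K(z_1\alpha_j)<0$; it exists because $\beta$ is positive. Then $z_1s_j<z_1$ and $u_1s_j<u_1$. If $v_1s_j<v_1$, then $\beta\ne\alpha_j$, and we replace $u_1,z_1,v_1,\beta$ by $u_1s_j,z_1s_j,v_1s_j,s_j\beta$. By Lemma~\ref{lem:triples}(4), this preserves~\eqref{eq:state}. It also shortens $v_1$, so after finitely many repetitions we arrive at the case $v_1s_j>v_1$. Since
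\[
\lambda_K(z_1s_j\omega_j)>\lambda_K(z_1\omega_j)=\lambda_K(u_1\omega_j),
\]
Lemma~\ref{lem:triples}(3) then shows that $\Delta''_{K,D}:=\Delta_{z_1s_j\omega_j,v_1s_j\omega_j}$ is negative at~$x$. All the choices made depend only on $K$, $z^M$ and~$v'^{M}$. (If the hypotheses of (2) never occur for $K$ and $D$, choose $\Delta''_{K,D}$ arbitrarily.)
\end{proof}

For the chain we use the word $(1,\dots,r-1,r,r-1,\dots,1)$ in types $B$ and~$C$, and the word $(1,\dots,r-2,r-1,r,r-2,\dots,1)$ in type~$D$. Call the first $r-3$ steps \emph{early}, the last $r-3$ steps \emph{late}, and the remaining four or five steps \emph{middle}. Observe that
\[
A(v)=\{\alpha\in\Phi_+:(\alpha,e_{v^{-1}(1)})>0\},\qquad M=\{j:(\alpha_j,e_{v'^{-1}(1)})=0\}.
\]
We will secure each early or late step by $O(r)$ minors, and each middle step by $O(r^2)$ minors. Their union is the required set~$F_1$.

\subsection{Early steps}

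Here $i\le r-3$, $v(i)=v'(i+1)=1$, and $M=[1,r]\setminus\{i,i+1\}$. Suppose that $x$ reaches $v$ at~$u$. Then $u(i)<u(d)$ for all letters $d>i$ other than~$\bar i$. Taking $d=r$ and $d=\bar r$, we see that $u(i)$ is unbarred, so the inequality holds for $d=\bar i$ too.

Put $\mu=\min_{d>i}u(d)$. Then $u(i)<\mu$ and $[1,\mu-1]\subset u[1,i]$, so $\mu\le i+1\le r-2$. Take $K=[\mu+1,r]$. The form $\lambda_K$ is nonzero on every root that involves one of $e_1,\dots,e_\mu$. In particular, $\lambda_K(u\alpha_i)>0$.

If $(*)$ holds, then $u(i+1)\ne\mu$, so $\mu=u(d)$ for some $d>i+1$. Put $\alpha=e_{i+1}-e_d$ if $d\ne\overline{i+1}$, and $\alpha=e_{i+1}-e_{i+2}$ if $d=\overline{i+1}$. In both cases $\alpha\in A(v')$ and $u\alpha=-e_\mu\pm e_a$ with $\mu<a\le r$. Hence $\lambda_K(u\alpha)<0$.

By Lemma~\ref{lem:cosets}, the step is secured by the minors attached to the pairs $(K,W_KuW_M)$ that arise in this way. To count these pairs, note that $W_M$ consists of the elements of $W$ that preserve $[1,i]$ and fix $i+1$, while $W_K$ consists of those that fix $1,\dots,\mu$. Multiplying $u$ on the right by an element of $W_M$, we can arrange that $u(a)=a$ for $a<\mu$ and that $u^{-1}(\mu)\in\{i+1,\,i+2,\,\overline{i+1},\,\bar i\,\}$. These data determine $W_Ku$. So each $\mu$ contributes at most four double cosets, and we have used $O(r)$ minors.

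\subsection{Middle steps}

For every root $\beta$, there is $m\in L$ such that $\lambda_{L\setminus\{m\}}(\beta)\ne0$. Apply this to $u\alpha_i$ and, when $(*)$ holds, to a negative root in $uA(v')$. By Lemma~\ref{lem:cosets}, the step is secured by the minors attached to all pairs $(K,D)$ with $K=L\setminus\{m\}$, $m\in L$. It remains to show that there are $O(r)$ double cosets for each~$m$.

Put $m'=\min(m,r-1)$, and split the alphabet into five classes: $\{1\}$, $\{\bar1\}$, $[2,m']$, $[\overline{m'},\bar2]$, and the rest. Let $W'$ be the subgroup of $W$ preserving each class. Then $W_K\cap W'$ has index at most~$2$ in~$W'$. On the other side, $M\supset[1,r-4]$, so $W_M$ contains the group $S_{r-3}$ of permutations of $[1,r-3]$. The double coset $W'uS_{r-3}$ is determined by the classes of $u(r-2)$, $u(r-1)$, $u(r)$, by whether $1\in u[1,r]$, and by the size of $[2,m']\cap u[1,r]$. This leaves $O(r)$ possibilities.

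\subsection{Late steps}

Here $i\le r-3$, $v(\overline{i+1})=v'(\bar i)=1$, $M=[1,r]\setminus\{i-1,i\}$, and
\[
A(v)=\{e_j-e_{i+1}:j\le i\},\qquad A(v')=\{e_j-e_i:j<i\}.
\]
For $k\le i$ and $\gamma=w\omega_k=e_{w(1)}+\dots+e_{w(k)}$, put $\max\gamma=\max w[1,k]$. A generating relation $\gamma<s_\alpha\gamma$ replaces some of these letters by larger ones. Hence $\gamma\le\delta$ implies $\max\gamma\le\max\delta$.

Suppose that $x$ reaches $v$ at $u$, and put $p=\max u\omega_i$. Then $p<u(i+1)$. Among all $z\in W_Lu$ with
\[
z\ge u,\qquad\max z\omega_i=p,\qquad z^{-1}(p)=u^{-1}(p),
\]
choose one of maximal length, and put $\gamma=z\omega_i$. We have $\gamma\not\ge us_i\omega_i$. So Lemma~\ref{lem:step} applies, provided that $\Delta_{\gamma,v'\omega_i}(x)\ge0$.

If $(*)$ holds, then $u(i)\ne p$. Thus $i\ge2$ and $u^M(i-1)=z^M(i-1)=p>z^M(i)$. The weight $z^Ms_{i-1}\omega_{i-1}=\gamma-e_p$ satisfies $\max(\gamma-e_p)<p=\max u^M\omega_{i-1}$. Also $v'^{M}s_{i-1}>v'^{M}$, because $\alpha_{i-1}\in A(v')$. By Lemma~\ref{lem:triples}(3), the second of the minors
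\[
\Delta_{\gamma,\,v'\omega_i}\,,\qquad\Delta_{\gamma-e_p,\;v'^{M}s_{i-1}\omega_{i-1}}
\]
is negative at~$x$. Hence these minors, taken over all possible $\gamma$, secure the step. (For $i=1$, the second one is omitted.)

It remains to see that only $O(r)$ weights $\gamma=\sum_{a=1}^r\gamma_ae_a$ occur. Let $m\in[1,r]$ be such that $p\in\{m,\bar m\}$. If $\alpha$ is a positive root orthogonal to $e_1$ and $e_m$, and $(\gamma,\alpha)>0$, then $s_\alpha z>z$. So the choice of $z$ forces $\max s_\alpha\gamma>p$. We apply this to particular roots.

For $a<m$ we have $\gamma_a\in\{0,1\}$, and the roots $e_a-e_{a+1}$ give $\gamma_2\le\dots\le\gamma_{m-1}$. If $p=m$, then $\gamma_a=0$ for $a>m$. If $p=\bar m$, then the roots $e_a-e_{a+1}$ with $a>m$ and (for $m\le r-2$) the root $e_{r-1}+e_r$ give $\gamma_{m+1}\le\dots\le\gamma_{r-1}\le0$. In the latter case, the roots $e_a-e_b$ also show that $\gamma_a=1$ and $\gamma_b=0$ cannot hold together when $2\le a<m<b\le r$. Since $\gamma$ has exactly $i$ nonzero coordinates, it is in both cases determined by $p$, $\gamma_1$ and~$\gamma_r$. This finishes the construction of $F_1$ and the proof of Theorem~\ref{th:upper}. \qed

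\section{Proof of Theorems~\ref{th:lower} and \ref{th:GL exact}}

The identity element passes every test, so a strict inequality in a test can only involve a minor $\Delta_{\gamma,\gamma}$. Such a minor equals $1$ on $N\cup N_-$. Therefore, if an element of $N\cup N_-$ is not totally nonnegative, every test contains a minor that is not nonnegative at it. We will construct many real elements of this kind whose sets of negative minors are pairwise disjoint.

\subsection{Matrices with few negative minors}

We work with $m\times m$ matrices. Fix $s\in[1,m-1]$, and put $I_0=[1,s]$ and $J_0=[m-s+1,m]$. For sets $I,J$ of equal size, let
\[
d(I,J)=|I\cap I_0|+|J\cap J_0|-|I|.
\]

\begin{lemma}
\label{lem:generic}
For every $k\ge\max(0,2s-m)$, there is a totally nonnegative $X_0\in N$ such that $\Delta_{I,J}(X_0)>0$ if and only if $I\le J$ and $d(I,J)\le k$.
\end{lemma}

\begin{proof}
Let $Y$ be the irreducible variety of all $m\times m$ matrices whose $I_0\times J_0$ submatrix has rank at most~$k$. If $d(I,J)>k$, then $\Delta_{I,J}$ vanishes on $Y$ by a rank count. If $d(I,J)\le k$, then some bijection $I\to J$ sends at most $k$ elements of $I_0$ into~$J_0$. Its $0$--$1$ matrix lies in $Y$, and $\Delta_{I,J}$ does not vanish there.

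The variety $Y$ contains the identity and is stable under left and right multiplication by invertible lower triangular matrices. So it contains a dense Bruhat cell $B_-wB_-$ of~$GL_m$. Let $X_0\in B_-wB_-$ be the product of the $x_i(1)$ along a reduced word for~$w$. The ``only if'' part is clear.

Conversely, let $I\le J$ and $d(I,J)\le k$. Since $\Delta_{I,J}$ does not vanish identically on $B_-X_0B_-$, the Cauchy--Binet formula gives $I_1\le I$ and $J_1\ge J$ with $\Delta_{I_1,J_1}(X_0)\ne0$. Let $z$ and $v$ be the longest permutations sending $[1,|I|]$ to $I$ and to $J_1$, respectively. The flag $X_0\dot vB$ lies in some $R^{>0}_{u,v}$, and $u[1,|I|]\le I_1\le I\le J_1$ by~\eqref{eq:vanishing}. Hence $u\le z\le v$, and (F3) gives $\Delta_{I,J_1}(X_0)>0$. Apply the same argument to the reflection of $X_0$ in the antidiagonal, using $I\le J\le J_1$. It gives $\Delta_{I,J}(X_0)>0$.
\end{proof}

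\begin{lemma}
\label{lem:witness}
{\rm(1)} For $1\le s\le m-1$, there is a real matrix in $N$ whose only negative minor is $\Delta_{I_0,J_0}$.

{\rm(2)} For $2\le s\le m-2$, there is a real matrix in $N$ that has a negative minor, and all of whose negative minors $\Delta_{I,J}$ satisfy $|I|=s$, $1\in I\setminus J$, $m\in J\setminus I$, and $(I,J)\ne(I_0,J_0)$.
\end{lemma}

\begin{proof}
Take $X_0$ from Lemma~\ref{lem:generic}, with $k=s-1$ in case~(1) and $k=s-2$ in case~(2). Let $X$ be obtained by adding $(-1)^s\varepsilon$ to the entry $(1,m)$, where $\varepsilon>0$ is small. Only minors with $1\in I$ and $m\in J$ change, and for them
\[
\Delta_{I,J}(X)=\Delta_{I,J}(X_0)-(-1)^{|I|-s}\varepsilon\,\Delta_{I\setminus1,\,J\setminus m}(X_0).
\]
Such a minor is negative exactly when $|I|\equiv s\pmod2$, $\Delta_{I,J}(X_0)=0$, and $\Delta_{I\setminus1,J\setminus m}(X_0)>0$. The relation $I\setminus1\le J\setminus m$ implies $I\le J$, $1\notin J$ and $m\notin I$. Also $d(I\setminus1,J\setminus m)=d(I,J)-1$. So the negative minors of $X$ are those with
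\[
1\in I,\quad m\in J,\quad I\setminus1\le J\setminus m,\quad d(I,J)=k+1,\quad|I|\equiv s\pmod2.
\]
Since $d(I,J)\le\min(|I|,2s-|I|)$ and $k+1\ge s-1$, these conditions force $|I|=s$. In case~(1), the only solution is $(I_0,J_0)$. In case~(2), this pair is not a solution, but $I=I_0$, $J=\{m-s\}\cup[m-s+2,m]$ is.
\end{proof}

\subsection{Proof of Theorem~\ref{th:GL exact}}
\label{sec:exact}

The upper bounds follow from Theorem~\ref{th:GL test}; for $SL_n$, the condition on the determinant is dropped.

For each interval $[a,b]\subset[1,n]$ of size $m\ge2$, take the $(m-1)+\max(m-3,0)$ matrices of Lemma~\ref{lem:witness}. Insert each of them into the $n\times n$ identity matrix, as the block in rows and columns $[a,b]$. Together with the transposes, we obtain
\[
2\sum_{m=2}^n(n-m+1)\bigl(m-1+\max(m-3,0)\bigr)=2\binom{n+1}{3}+2\binom{n-1}{3}
\]
real unipotent matrices, none of which is totally nonnegative.

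Suppose that $\Delta_{I,J}$ is negative at one of them. Then $I$ and $J$ agree outside $[a,b]$, and $a$ and $b$ are the extreme elements of their symmetric difference. The matrix is upper triangular if $a\in I$, and lower triangular if $a\in J$. Furthermore, $s=|I\cap[a,b]|$, and the sets $I\cap[a,b]$ and $J\cap[a,b]$ distinguish case (1) from case~(2). So no minor is negative at two of our matrices. It follows that every test involves at least $2\binom{n+1}{3}+2\binom{n-1}{3}$ minors with $I\ne J$.

Finally, consider the diagonal matrices with entries $\pm1$. They form a group $(\mathbb Z/2)^n$ in $GL_n$, and $(\mathbb Z/2)^{n-1}$ in~$SL_n$. They satisfy all conditions of a test with $I\ne J$. The minors $\Delta_{I,I}$ of the test restrict to characters of this group, and their common kernel must be trivial. So there are at least $n$ (resp.\ $n-1$) of them. \qed

\subsection{Proof of Theorem~\ref{th:lower}}

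Type $A$ is covered by Theorem~\ref{th:GL exact}. In types $B$, $C$, $D$, consider the subgroup $SL_r\subset G$ attached to $\alpha_1,\dots,\alpha_{r-1}$. Its minors are restrictions of generalized minors of~$G$. So the $2\binom{r+1}{3}+2\binom{r-1}{3}$ unipotent matrices of Section~\ref{sec:exact} do not belong to~$G_{\ge0}$.

We claim that a generalized minor $\Delta_{\gamma,\delta}$ of $G$ restricts on $SL_r$ either to zero or to a product of at most two ordinary minors. Let $\nu$ be the $SL_r$-dominant weight in the orbit $S_r\delta$. The extremal vector of weight $\delta$ generates an irreducible $SL_r$-module with highest weight~$\nu$. The weights of this module that have the same norm as $\delta$ form the orbit~$S_r\nu$. So the restriction vanishes unless $\gamma=u\nu$ and $\delta=v\nu$ with $u,v\in S_r$. In that case it equals
\[
\prod_{j=1}^{r-1}\Delta_{u[1,j],\,v[1,j]}^{\,\nu_j-\nu_{j+1}}\,,\qquad\text{where }\nu=\sum_j\nu_je_j\,.
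\]
All $\nu_j$ lie between $-1$ and $1$, so the exponents add up to at most~$2$. This proves the claim.

Each generalized minor of $G$ is therefore negative at no more than two of our matrices, and $\tau(G)\ge\binom{r+1}{3}+\binom{r-1}{3}$. Since there are only five exceptional groups and $\tau(G)\ge1$ always, this and Theorem~\ref{th:upper} give $\tau(G)=\Theta(r^3)$. \qed

\end{document}
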